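\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\keep}{keep}
\DeclareMathOperator{\free}{free}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\algbox}[5]{\begin{center}\fbox{\begin{minipage}{0.96\linewidth}
#1:
\begin{itemize}\setlength{\itemsep}{0pt}
\item \textbf{Input}: #2
\item \textbf{Output}: #3
\item #4:
\begin{enumerate}\setlength{\itemsep}{0pt}#5\end{enumerate}
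\end{itemize}
\end{minipage}}\end{center}}

\title{Exact Minimum Cut in $O(\log D+\log\lambda)$ Massively Parallel Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Massively Parallel Computation (MPC) model describes a cluster of machines, each too small to hold the input, and measures an algorithm by its number of communication rounds. In this model, the connected components and the bridges of a graph of diameter $D$ can be found in roughly $\log D$ rounds. For the minimum cut of an $n$-vertex graph, the known algorithms with strongly sublinear local memory use $\Omega(\log n)$ rounds, even when they only approximate.

We give an algorithm which finds an exact minimum cut in $O(\log D+\log\lambda)$ rounds, where $\lambda$ is the value of the cut. It is fully scalable: for any constants $\delta,\gamma>0$, it uses $O(n^{\delta})$ memory per machine and $O(m+n^{1+\gamma})$ total space on an $m$-edge graph, as long as $\lambda\le n^{\epsilon}$ for a constant $\epsilon=\epsilon(\gamma,\delta)>0$. In particular, the number of rounds is $o(\log n)$ whenever $D$ and $\lambda$ are $n^{o(1)}$. Under the one cycle vs.\ two cycles conjecture, neither term can be improved, even with polynomial total space.
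\end{abstract}

\section{Introduction}
Large graphs are routinely processed on clusters, using systems such as MapReduce~\cite{dg08}, and much of the cost of such a computation lies in the steps where the machines exchange data. The \emph{Massively Parallel Computation (MPC)} model~\cite{ksv10,gsz11,bks13} therefore counts only these steps. An MPC algorithm for $n$-vertex graphs is \emph{fully scalable} if it runs with $O(n^\delta)$ memory per machine for every constant $\delta>0$.

With so little local memory, telling one long cycle from two is conjectured to take $\Omega(\log n)$ rounds. Long cycles have a large diameter, however, and many graphs of interest do not. Andoni, Song, Stein, Wang and Zhong~\cite{asswz18} computed the connected components of an $m$-edge graph of diameter $D$ in $O(\log D\cdot\log\log_{m/n}n)$ rounds, and in $O(\log D)$ rounds when the total space is $m+n^{1+\Omega(1)}$. Behnezhad et al.~\cite{bdelm19} improved the first bound to $O(\log D+\log\log_{m/n}n)$. Andoni, Stein and Zhong~\cite{asz19} matched the bounds of~\cite{asswz18} for finding bridges, i.e., cuts with one edge.

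For the minimum cut problem in general, fast algorithms are known when the local memory is large. A constant number of rounds suffices with $n^{1+\Omega(1)}$ memory per machine~\cite{lmsv11}, and even with $\widetilde O(n)$ memory per machine~\cite{gnt20,gn20}. The fully scalable algorithms are much slower. Ghaffari and Nowicki~\cite{gn20} obtain a $(2+\xi)$-approximation, for any constant $\xi>0$, in $O(\log n\log\log n)$ rounds with $\widetilde O(m)$ total space. An exact answer takes $O(\log^3 n)$ rounds with $\widetilde O(m)$ total space by simulating a PRAM algorithm~\cite{ab21}, or $O(\log n)$ rounds with polynomial total space by Karger's contraction algorithm~\cite{k93}. A sublogarithmic approximation algorithm is known in the stronger adaptive MPC model~\cite{hkos22}. In the MPC model itself, the conjecture above rules out $o(\log n)$ rounds in the worst case~\cite{ns22}.

This leaves the following question open: does the minimum cut problem, like connectivity, become easier on graphs of small diameter?

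The usual algorithms do not benefit from a small diameter. They compute components or spanning trees of sampled or reweighted subgraphs, and these can be very long even when the input is shallow. In the distributed CONGEST model, cuts with two edges can be found in $O(D)$ rounds~\cite{pt11}, and Parter~\cite{p19} handles any constant cut value $\lambda$ by sampling subgraphs which preserve short paths. Her method uses $(\lambda D)^{O(\lambda)}\log n$ samples, which is superpolynomial already for $\lambda=\log n$.

In this paper, we answer the question. The round complexity of minimum cut is $O(\log D+\log\lambda)$, and under the conjecture both terms are necessary. To our knowledge, this is the first fully scalable algorithm, exact or constant-factor approximate, that takes $o(\log n)$ rounds on all graphs with polylogarithmic $D$ and $\lambda$. On these graphs it takes $O(\log\log n)$ rounds.

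\subsection{The Model}
The input is spread over a collection of machines. Each machine has a \emph{local memory} of $O(n^\delta)$ words of $\Theta(\log n)$ bits, where $\delta\in(0,1)$ is a constant. The \emph{total space} is the sum of the local memory sizes. In one round, every machine computes on its own data and then sends messages, subject to the rule that everything it sends or receives fits in its local memory. The \emph{parallel time} of an algorithm is its number of rounds. The output may be left spread over the machines. Constants hidden in $O(\cdot)$ may depend on $\delta$ and on the constant $\gamma$ in the total space bound.

\subsection{Our Results}
The input is an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges, and positive integer edge weights that each fit in a word. We write $D$ for the largest diameter of a connected component, ignoring the weights, and $\lambda$ for the weight of a minimum cut. If all weights are $1$, then $\lambda$ is the edge connectivity. The algorithms know neither $D$ nor $\lambda$. In asymptotic bounds, $\log x$ stands for $\max(1,\log_2x)$.

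\head{Minimum cut.} The goal is to output $\lambda$ and to tell every vertex its side of a minimum cut.

\begin{theorem}[Minimum cut in MPC]\label{thm:main}
For all constants $\gamma>0$ and $\delta\in(0,1)$, there are a constant $\epsilon>0$ and a randomized MPC algorithm with $O(n^\delta)$ local memory and $O(m+n^{1+\gamma})$ total space such that the following holds. If $\lambda\le n^\epsilon$, then with probability at least $0.95$ the algorithm outputs a minimum cut of $G$ in $O(\log D+\log\lambda)$ parallel time.
\end{theorem}

The total space is linear as soon as $m\ge n^{1+\gamma}$. The assumption $\lambda\le n^\epsilon$ covers every case in which the time bound is sublogarithmic. For larger $\lambda$ we do not obtain this space bound, but the time bound still holds, because it then allows us to run Karger's algorithm.

\begin{corollary}[Arbitrary cut values]\label{cor:all}
With $O(n^\delta)$ local memory and polynomial total space, a minimum cut of any graph can be found in $O(\log D+\log\lambda)$ parallel time with probability at least $0.95$.
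\end{corollary}

\head{$k$-Edge connectivity.} The diameter matters only for computing one spanning tree and its Depth-First-Search (DFS) sequence (Section~\ref{sec:dfs}). The remaining work depends only on the size of the cut that we look for.

\begin{theorem}[Small cuts from a DFS sequence]\label{thm:small}
Let $\gamma,\delta,\epsilon$ be as in Theorem~\ref{thm:main}. Suppose that we are given a connected graph $G$, the DFS sequence of any spanning tree of $G$, and an integer $1\le k\le n^{2\epsilon}$. There is a randomized MPC algorithm with $O(n^\delta)$ local memory and $O(m+n^{1+\gamma})$ total space which, in $O(\log k)$ parallel time, outputs either a cut of weight at most $k$ or NONE. If $\lambda\le k$, it outputs a minimum cut with probability at least $0.99$.
\end{theorem}

Together with the computation of the tree, this tests $k$-edge connectivity in $O(\log D+\log k)$ parallel time for every $k\le n^{2\epsilon}$, whatever the value of $\lambda$.

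\head{Conditional hardness for minimum cut.} Each of the two terms is necessary even when the other parameter is a constant, and this is true at every scale. Call a function $L$ a \emph{scale} if it is nondecreasing and unbounded, $L(n)\le n$, and $\log L(n^2)=O(\log L(n))$. Examples are $\log\log n$, $\log n$, $2^{\sqrt{\log n}}$ and $n^{\epsilon}$.

\begin{theorem}[Hardness of minimum cut in MPC]\label{thm:hard}
Assume the one cycle vs.\ two cycles conjecture (Conjecture~\ref{con:cycles}). Let $L$ be a scale and $\delta\in(0,1)$ a constant. Consider the following two classes of simple unweighted $n$-vertex graphs: 1) those with $D\le4$ and $\lambda\le L(n)$, 2) those with $\lambda\le2$ and $D\le L(n)$. On neither class can $\lambda$ be computed with probability $2/3$ in $o(\log L(n))$ parallel time using $O(n^\delta)$ local memory and polynomial total space.
\end{theorem}

\subsection{Our Techniques}
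We use the recursive contraction scheme of Karger and Stein~\cite{ks96} with a large branching factor, as Ghaffari and Nowicki~\cite{gn20} do. Each level shrinks the graph by nearly a factor $b=n^{\Omega(1)}$, so there are $O(1)$ levels. A level samples some edges and contracts the components of the sample. There are two obstacles: 1) finding these components conjecturally takes $\Omega(\log n)$ rounds, 2) a minimum cut may survive with probability only about $b^{-2}$, which leads to quadratic total space.

\head{Clustering in place of connectivity.} We do not need the true components. Any partition will do if it has not many more classes and no class crosses the minimum cut. Order the vertices along an Euler tour of a spanning tree~\cite{tv85}. It is well known that each side of a cut with at most $k$ edges consists of $O(k)$ intervals in this order (see, e.g.,~\cite{dp10}). So if we chop the order into blocks of size $b$, the cut splits only $O(k)$ blocks. We mark blocks at random, at a rate which leaves all the split blocks unmarked with reasonable probability. A vertex whose component meets a marked block can then join that block. Hence a vertex has to explore its component only until it has seen $t=O(k)$ \emph{different blocks}.

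\head{Block exploration.} A path can be polynomially long and still meet few blocks, so the usual doubling of distances~\cite{asswz18} is too slow for this task. We double the number of blocks instead. Suppose that every vertex knows $\tau$ blocks which its component meets. While a search has learned of fewer than $2\tau$ blocks, any two vertices that it visits know a common block. The search therefore stays within distance $3$ in an auxiliary graph on the blocks, however far it travels in the sample. We keep the degrees of the auxiliary graph small, so one machine can run the entire search.

\head{Almost linear total space.} The survival probability $b^{-2}$ is caused by large vertex sets whose boundary is below $2\lambda$, such as the arcs of a cycle. Ghaffari and Nowicki stop when they meet such a set, which is the source of their factor $2$. We find these sets, up to volume $b$, by random contraction (see~\cite{ns23} for a related sequential method). Inside each set we keep one optimal cut for each way of splitting its boundary vertices and contract the other edges. This replacement is familiar from mimicking networks~\cite{hknr98,cdk21} and from parameterized cut algorithms~\cite{kt11}. Since all cuts have at least $\lambda$ edges, only $\lambda^{O(1)}$ ways of splitting can occur. Since ties are broken consistently, all the sets can be treated at once, even when they overlap. Afterwards the survival probability is almost $b^{-1}$. Our analysis views contraction in continuous time, as in~\cite{ghll22}.

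\head{Conditional hardness for minimum cut.} We encode a product of about $L$ permutations by disjoint paths, and add an apex vertex to make the diameter constant, as in the biconnectivity lower bound of~\cite{asz19}. Thickening the paths makes the cut value reveal one entry of the product. As in~\cite{bdelm19}, using the supposed fast algorithm $O(\log n/\log L)$ times then contradicts the conjecture.

\subsection{A Roadmap}
Section~\ref{sec:prelim} fixes the notation and states the results that we use. Section~\ref{sec:cluster} presents block exploration and clustering, and Section~\ref{sec:cut} presents the minimum cut algorithm. Both sections ignore the machines. Section~\ref{sec:mpc} gives the MPC implementation and proves Theorems~\ref{thm:main} and~\ref{thm:small}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}
Until the proof of Theorem~\ref{thm:main}, we are in the setting of Theorem~\ref{thm:small}. In particular, $G$ is connected. We regard an edge of weight $w$ as $w$ parallel unit edges, so that $G$ is a multigraph.

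\head{Cuts and components.} Let $Q$ be a multigraph without loops and let $X\subseteq V(Q)$. We write $\partial_Q(X)$ for the set of edges with exactly one endpoint in $X$, and $d_Q(X)=|\partial_Q(X)|$. If $\emptyset\ne X\ne V(Q)$, then $\partial_Q(X)$ is a \emph{cut}. The set of edges inside $X$ is $E(X)$, the set of edges between disjoint sets $X,Y$ is $E(X,Y)$, and $\vol(X)$ is the sum of the degrees in $X$. We drop the subscript $Q$ when it is clear. The \emph{components} of an edge set $A\subseteq E(Q)$ are the vertex sets of the connected components of $(V(Q),A)$, and $\cc(A)$ is their number.

\head{The canonical minimum cut.} Number the unit edges of $G$ as $1,2,\ldots$ in the lexicographic order of their endpoints and copy indices. For an edge set $F$, let $\key(F)=|F|+\sum_{i\in F}2^{-i}$. Keys are additive over disjoint sets, different sets have different keys, and $\lfloor\key(F)\rfloor=|F|$. Two keys can be compared from the sizes of the sets and the first edge of their symmetric difference. Let $F^*$ be the cut of $G$ with the smallest key. Then $|F^*|=\lambda$.

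\head{Parameters.} We may assume $\gamma\le1$. Define the constants
\[
\sigma=\frac{\min(\gamma,\delta)}{50},\qquad a=\Big\lceil\log_2\frac{100}{\gamma}\Big\rceil,\qquad \eta=2^{-a}\le\frac{\gamma}{100},\qquad \epsilon=\frac{\sigma\eta}{200a}.
\]
Let $b=\lceil n^\sigma\rceil$, let $s=2(3k)^{64}$, and let $t$ be the smallest power of two with $t\ge 6k/\eta$. We assume that $n$ exceeds a sufficiently large constant, since otherwise one machine solves the problem. As $k\le n^{2\epsilon}$, we have $(2s)^a=O(n^{0.64\sigma\eta})$ and $t=O(k)$. Therefore
\begin{equation}\label{eq:param}
6k<t\le b^\eta\qquad\text{and}\qquad(2s)^a\le b^\eta.
\end{equation}

\head{Random edge sets.} Give every edge of $Q$ an independent exponential clock of rate $1$, and let $A_x$ be the set of edges whose clocks ring by time $x$. Thus $A_x$ contains each edge independently with probability $1-e^{-x}$.

\begin{lemma}[Decay]\label{lem:drift}
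Let $E'\subseteq E(Q)$, let $\rho\ge0$, and let $g$ be a function on the subsets of $E'$. Suppose that $\sum_{e\in E'}\big(g(A)-g(A\cup\{e\})\big)\ge\rho\, g(A)$ for all $A\subseteq E'$. Then $\Ex[g(A_x\cap E')]\le e^{-\rho x}g(\emptyset)$.
\end{lemma}
\begin{proof}
The set $A_x\cap E'$ is a finite Markov chain in which each missing edge arrives at rate $1$. Hence $\frac{d}{dx}\Ex[g(A_x\cap E')]\le-\rho\,\Ex[g(A_x\cap E')]$, and $e^{\rho x}\,\Ex[g(A_x\cap E')]$ is nonincreasing.
\end{proof}

\head{Shattering.} A family of subsets of $T$ \emph{shatters} $T'\subseteq T$ if every subset of $T'$ is the intersection of $T'$ with a member of the family. The Sauer--Shelah lemma~\cite{s72,sh72} states that a family which shatters no set of size $r+1$ has at most $\sum_{i\le r}\binom{|T|}{i}\le(|T|+1)^r$ members.

\subsection{DFS Sequence and Instances}\label{sec:dfs}
The \emph{DFS sequence}~\cite{asswz18} of a rooted tree records the current vertex at every step of a depth-first traversal, including the steps that return to a parent. It is a walk that visits every vertex and uses every tree edge twice. We rename the vertices of $G$ as $1,\ldots,n$ in the order of their first appearances in the given DFS sequence. All graphs that occur in the recursion have the following form.

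\begin{definition}[Instance]\label{def:instance}
An \emph{instance} is a loopless multigraph $Q$, whose edges are some of the unit edges of $G$, for which there is a surjection $f:V\to V(Q)$ such that:
\begin{enumerate}
\item each edge of $Q$ joins the images of its endpoints in $G$;
\item each vertex of $Q$ is named by the smallest vertex of its preimage;
\item if $X\subseteq V(Q)$ and $d_Q(X)<3k$, then $\partial_Q(X)=\partial_G(f^{-1}(X))$.
\end{enumerate}
The instance is \emph{good} if $\lambda\le k$ and $F^*=\partial_Q(S)$ for some $S\subseteq V(Q)$. We call $S$ a \emph{side} of $F^*$.
\end{definition}

The graph $G$ is an instance, and it is good if $\lambda\le k$. We use two operations. To \emph{contract} a partition $\cP$ of $V(Q)$ is to merge each class into one vertex, named by its smallest member, and to delete the loops. The classes need not be connected. The result is denoted by $Q/\cP$. To \emph{cap} $Q$ is to keep only the first $3k$ edges between each pair of vertices that has more. An \emph{alternation} of a subset $X$ of an ordered set is a pair of consecutive elements of which exactly one lies in $X$. We order $V(Q)$ by name.

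\begin{lemma}[Properties of instances]\label{lem:instance}
Let $Q$ be an instance with at least two vertices.
\begin{enumerate}
\item Every cut of $Q$ has at least $\min(\lambda,3k)$ edges. In particular, $Q$ is connected, $|X|\le\vol(X)$ for all $X$, and $|V(Q)|\le2|E(Q)|$.
\item If $d_Q(X)<3k$, then $X$ has fewer than $6k$ alternations.
\item Contracting and capping produce instances. If $Q$ is good with side $S$, then capping keeps it good, and $Q/\cP$ is good whenever $S$ is a union of classes of $\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first property holds because a cut of $Q$ with fewer than $3k$ edges is a cut of $G$.

For the second, the DFS sequence enters or leaves $f^{-1}(X)$ at most $2d_G(f^{-1}(X))<6k$ times. The names of the vertices of $Q$, in increasing order, form a subsequence of it, and passing to a subsequence creates no additional changes of side.

For the third, a vertex set of $Q/\cP$ has the same boundary as its preimage in $Q$. This gives both statements about contraction. If a set has fewer than $3k$ boundary edges either before or after capping, then it separates no pair that lost an edge, so its boundary is unchanged. This gives both statements about capping.
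\end{proof}

\subsection{Basic Algorithms in the MPC Model}\label{sec:basic}
We store all data as tuples of $O(1)$ words. With $O(n^\delta)$ local memory, polynomially many tuples can be sorted, and their prefix sums computed, in $O(1)$ parallel time and linear total space~\cite{gsz11}. The same bounds follow for grouping and aggregating by key, for answering a batch of lookups, and for copying records, where the space is linear in the input and output sizes (see~\cite{asswz18}). Many computations can run side by side if their tuples carry distinct identifiers. We treat coin biases as exact. Rounding them to $O(\log n)$ bits changes our probabilities by at most $1/n$.

The DFS sequence comes from the following two theorems.

\begin{theorem}[Spanning forest~\cite{asswz18}]\label{thm:forest}
Let $\gamma'\in[0,2]$, let $\delta'\in(0,1)$ be a constant, and put $N=n+m$ and $r=\log\frac{\log n}{\log(N^{1+\gamma'}/n)}$. With $O(N^{\delta'})$ local memory and $O(N^{1+\gamma'})$ total space, the connected components of a graph and a rooted spanning forest of depth $2^{O(r\log D)}$ can be computed in $O(r\log D)$ parallel time with probability at least $0.98$. A failure is reported.
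\end{theorem}

\begin{theorem}[DFS sequence~\cite{asz19}]\label{thm:dfs}
With $O(n^\delta)$ local memory and $O(n)$ total space, the DFS sequence of an $n$-vertex rooted tree of depth $h$, given by parent pointers, can be computed in $O(\log h)$ parallel time with probability at least $0.99$. A failure is reported.
\end{theorem}

\section{Clustering along the DFS Sequence}\label{sec:cluster}
This section builds our substitute for connected components. Section~\ref{sec:explore} gives a deterministic exploration procedure for an arbitrary partition into blocks. Section~\ref{sec:label} applies it to blocks of consecutive vertices.

\subsection{Block Exploration}\label{sec:explore}
Let $H$ be a graph of maximum degree at most $3$ on an ordered vertex set $U$, partitioned into \emph{blocks} of at most $b$ vertices. During the algorithm, a vertex $v$ is either \emph{finished} and has a \emph{leader}, or \emph{active} and has a set $W(v)$ of \emph{witnesses}. For a set $Y$ of active vertices, let $W(Y)=\bigcup_{y\in Y}W(y)$.

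\algbox{Block Exploration Algorithm}
{The graph $H$ and its blocks.}
{A leader or a set of $t$ witnesses for each vertex.}
{\textbf{Exploring} (\textsc{Explore}$(H)$)}
{\item Make every vertex $v$ active, with $W(v)=\{v\}$.
\item For $\tau=1,2,4,\ldots,t/2$:
\begin{enumerate}
\item Call $u$ \emph{popular} if $u\in W(v)$ for more than $b$ active vertices $v$. Each active vertex with a popular witness becomes finished, with one such witness as its leader.
\item For each vertex $v$ that is still active, set $Y=\{v\}$ and apply the first applicable rule until the search stops. All searches read the state left by step 2(a), and their results take effect together.
\begin{enumerate}
\item If $W(Y)$ meets at least $2\tau$ blocks, let the new $W(v)$ consist of $2\tau$ vertices of $W(Y)$ from different blocks, including $v$. Stop.
\item If no edge of $H$ leaves $Y$, finish $v$ with leader $\min Y$. Stop.
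\item Take a neighbor $u\notin Y$ of $Y$. If $u$ is finished, finish $v$ with the leader of $u$ and stop. Otherwise add $u$ to $Y$.
\end{enumerate}
\end{enumerate}}

\begin{lemma}[Block exploration]\label{lem:explore}
The output of \textsc{Explore}$(H)$ has the following properties.
\begin{enumerate}
\item The leader of a finished vertex lies in its component. An active vertex has $t$ witnesses, which lie in its component and in $t$ different blocks.
\item The number of different leaders is at most the number of components of $H$ plus $|U|t/b$.
\item If a component $C$ has at most $b$ vertices and meets fewer than $t$ blocks, then all its vertices are finished with leader $\min C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $Y$ of a search is always connected and contains $v$. By induction, leaders and witnesses stay in the component of their vertex, and at the start of iteration $\tau$ each active $v$ has $\tau$ witnesses in different blocks, one of which is $v$. This proves the first property.

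A leader is either the smallest vertex of a component, or a vertex that was popular in some iteration. Iteration $\tau$ has at most $|U|\tau/b$ popular vertices. Summing over $\tau$ proves the second property.

Let $C$ be as in the third property. By the first property, none of its vertices is active at the end. A vertex of $C$ is a witness only for vertices of $C$, so it is never popular. Hence $\min C$ is the only possible leader.
\end{proof}

A search may visit many vertices, but the next lemma shows that its data can be fetched in advance. Fix an iteration $\tau$ and consider the state after step 2(a). Let $\Gamma$ be the graph whose vertices are the blocks. Two blocks are adjacent in $\Gamma$ if an edge of $H$ joins them, or if both meet $W(v)$ for some active $v$.

\begin{lemma}[Locality of a search]\label{lem:local}
The search of $v$ inspects only vertices whose blocks are within distance $3$ in $\Gamma$ of the block of $v$. There are at most $b^9$ such blocks.
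\end{lemma}
\begin{proof}
Consider any moment at which the first rule does not apply, and let $y\in Y$. Each of $W(y)$ and $W(v)$ meets $\tau$ blocks, and their union meets fewer than $2\tau$. So some block meets both. Since $y\in W(y)$ and $v\in W(v)$, the blocks of $y$ and $v$ are within distance $2$ in $\Gamma$. The next inspected vertex is a neighbor in $H$ of such a $y$, so its block is within distance $3$.

After step 2(a), every vertex is a witness for at most $b$ active vertices. A closed neighborhood in $\Gamma$ thus contains at most $1+3b+b^2(\tau-1)\le b^3$ blocks, because $\tau\le t/2\le b/2$. A ball of radius $3$ contains at most $b^9$ blocks.
\end{proof}

\subsection{Clustering via Block Marking}\label{sec:label}
Let $Q$ be an instance with $\mu>b$ edges and let $A\subseteq E(Q)$. To obtain bounded degrees, we replace each vertex by a path through its incidences.

\algbox{Clustering Algorithm}
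{An instance $Q$ with $\mu>b$ edges, and a set $A\subseteq E(Q)$.}
{A partition $\cP$ of $V(Q)$.}
{\textbf{Clustering} (\textsc{Cluster}$(Q,A)$)}
{\item Let $U$ be the set of the $2\mu$ pairs $(v,e)$ where $v$ is an endpoint of $e\in E(Q)$, ordered by $v$ and then by $e$. Divide $U$ into $\lceil2\mu/b\rceil$ blocks of at most $b$ consecutive pairs.
\item Form $H$ on $U$ by joining consecutive pairs that have the same vertex, and joining the two pairs of each $e\in A$. Run \textsc{Explore}$(H)$.
\item Mark each block independently with probability $1-b^{-1/t}$.
\item For $v\in V(Q)$, let $\hat v$ be its first pair. If $\hat v$ is finished, label $v$ by its leader. Otherwise, label $v$ by the first marked block that meets $W(\hat v)$. If there is none, give $v$ a private label.
\item Output the partition $\cP$ into classes of equal label.}

\begin{lemma}[Clustering]\label{lem:cluster}
Let $\cP$ be the output of \textsc{Cluster}$(Q,A)$.
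\begin{enumerate}
\item Every component $X$ of $A$ with $\vol(X)\le b$ and $d(X)<3k$ is a class of $\cP$.
\item Let $S$ be a fixed union of components of $A$ with $d(S)<3k$. With probability at least $b^{-\eta}/2$, the set $S$ is a union of classes of $\cP$ and $|\cP|\le\cc(A)+9\mu b^{\eta-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X\subseteq V(Q)$, let $\hat X$ be the set of pairs whose vertex is in $X$. Since $Q$ has no isolated vertex, the map $X\mapsto\hat X$ is a bijection from the components of $A$ to those of $H$, and it preserves the number of alternations. Also $|\hat X|=\vol(X)$.

Let $X$ be as in the first property. By Lemma~\ref{lem:instance}, $\hat X$ has fewer than $6k$ alternations, so it consists of at most $3k$ intervals. Each interval has length at most $b$ and so meets at most two blocks, where we take all blocks but the last to have size exactly $b$. Thus $\hat X$ meets at most $6k<t$ blocks. By Lemma~\ref{lem:explore}, all its pairs have the leader $\min\hat X$, and no other pair has this leader. Hence $X\in\cP$.

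For the second property, call a block \emph{split} if it meets both $\hat S$ and its complement. A split block contains an alternation of $\hat S$, so there are fewer than $6k$ split blocks. The event that none of them is marked has probability at least $b^{-6k/t}\ge b^{-\eta}$. Condition on this event. Two vertices with the same leader are in one component of $A$. Two vertices labeled by the same block have witnesses in that block, which lies inside or outside $\hat S$ entirely. In both cases the two vertices are on the same side. So $S$ is a union of classes.

It remains to count the labels. There are at most $\cc(A)+2\mu t/b$ leaders and at most $3\mu/b$ blocks. If $\hat v$ is active, then $W(\hat v)$ meets at least $t-6k$ blocks that are not split, and their marks are unaffected by the conditioning. So $v$ gets a private label with probability at most $b^{-(t-6k)/t}\le b^{\eta-1}$. Since $|V(Q)|\le2\mu$, Markov's inequality gives at most $4\mu b^{\eta-1}$ private labels with conditional probability at least $1/2$. The bound follows from $t\le b^\eta$.
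\end{proof}

\section{Minimum Cut}\label{sec:cut}
The algorithm tries every guess $\ell\in\{1,\ldots,k\}$ for $\lambda$. Only the guess $\ell=\lambda$ needs to succeed. Recall from Lemma~\ref{lem:instance} that every cut of a good instance has at least $\lambda$ edges.

\subsection{Free Edges}\label{sec:free}
We first find edges that can be contracted without any risk to $F^*$. Let $Q$ be an instance with $\mu>b$ edges. A nonempty set $X\subseteq V(Q)$ is \emph{light} if $\vol(X)\le b$ and $d(X)<3\ell$. Note that $X\ne V(Q)$. Let $T\subseteq X$ be the set of vertices of $X$ incident to $\partial(X)$, and let
\[
\cY=\{Y:\ \emptyset\ne Y\subsetneq X,\ |E(Y,X\setminus Y)|\le\ell\}.
\]
The \emph{trace} of $Y\in\cY$ is $Y\cap T$. For each trace $R$ that occurs, choose a set $Y_R\in\cY$ with trace $R$ that minimizes $\key(E(Y_R,X\setminus Y_R))$. Define
\[
\keep(X)=\bigcup_R E(Y_R,X\setminus Y_R),\qquad \free(X)=E(X)\setminus\keep(X).
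\]
These sets depend only on the at most $b$ edges incident to $X$.

\begin{lemma}[Free edges of a light set]\label{lem:light}
Suppose that $Q$ is good, $\ell=\lambda$, and $X$ is light. Then $\free(X)\cap F^*=\emptyset$, and the graph $(X,\free(X))$ has at most $s/2$ connected components.
\end{lemma}
\begin{proof}
Let $S$ be a side of $F^*$ and let $Y=S\cap X$, so that $F^*\cap E(X)=E(Y,X\setminus Y)$. This edge set is empty if $Y=\emptyset$ or $Y=X$. Otherwise $Y\in\cY$. Let $R$ be its trace and put $S'=(S\setminus X)\cup Y_R$, which is a nonempty proper subset of $V(Q)$. The sets $S$ and $S'$ agree on $T$ and outside $X$. Hence
\[
\partial(S')=(F^*\setminus E(X))\cup E(Y_R,X\setminus Y_R).
\]
By the choice of $Y_R$, we have $\key(\partial(S'))\le\key(F^*)$. So $\partial(S')$ has at most $\lambda<3k$ edges and is a cut of $G$. By the definition of $F^*$, it equals $F^*$. Therefore $F^*\cap E(X)\subseteq\keep(X)$, which is the first statement.

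\begin{claim}
At most $(3k)^{63}$ traces occur.
\end{claim}
\begin{proof}
Every $Y\in\cY$ satisfies $d(Y)\le d(X)+\lambda<4\lambda$. Suppose that the traces shatter $64$ vertices of $T$, and index these vertices by $\{0,1\}^6$. For $1\le i\le6$, choose $Y_i\in\cY$ containing exactly those of them whose $i$-th bit is $1$. Membership in $Y_1,\ldots,Y_6$ partitions $V(Q)$ into $64$ nonempty cells. Each cell has at least $\lambda$ boundary edges, so at least $32\lambda$ edges join different cells. But each such edge lies in some $\partial(Y_i)$, and these six cuts have fewer than $24\lambda$ edges in total. This is a contradiction. Since $|T|\le d(X)<3k$, the claim follows from the Sauer--Shelah lemma.
\end{proof}

By the claim, $|\keep(X)|\le\lambda(3k)^{63}$. Each component of $(X,\free(X))$ has at least $\lambda$ boundary edges in $Q$, and their boundary sizes sum to at most $d(X)+2|\keep(X)|$. So the number of components is at most $3+2(3k)^{63}\le(3k)^{64}=s/2$.
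\end{proof}

The following algorithm finds enough light sets to cover every set of volume at most $b$ whose boundary is below $2\lambda$.

\algbox{Free Edge Algorithm}
{An instance $Q$ with $\mu$ edges, $b<\mu\le n^2$, and a guess $\ell$.}
{A set $Z\subseteq E(Q)$.}
{\textbf{Finding free edges} (\textsc{FreeEdges}$(Q,\ell)$)}
{\item Let $x_1=4\ln(2b)/\ell$. Independently $b^9$ times, sample $A_{x_1}$ and run \textsc{Cluster}$(Q,A_{x_1})$.
\item Output the union $Z$ of the sets $\free(X)$ over all light classes $X$ of these $b^9$ partitions.}

\begin{lemma}[Free edges]\label{lem:free}
Suppose that $Q$ is good and let $Z$ be the output of \textsc{FreeEdges}$(Q,\lambda)$. Then $Z\cap F^*=\emptyset$. Moreover, with probability at least $1/2$,
\begin{equation}\label{eq:star}
\text{every $X$ with $\vol(X)\le b$ and $d(X)<2\lambda$ meets at most $s$ components of $Z$.}
\end{equation}
\end{lemma}
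\begin{proof}
The first statement follows from Lemma~\ref{lem:light}. For the second, fix a nonempty $X$ with $\vol(X)\le b$ and $d(X)<2\lambda$.

\begin{claim}
With probability at least $(2b)^{-8}/2$, the set $X$ is a union of at most two components of $A_{x_1}$, and they are light.
\end{claim}
\begin{proof}
For $A\subseteq E(X)$, let $r$ be the number of components of $(X,A)$, and let $z$ be the number of edges of $E(X)$ between different components. Each component has at least $\lambda$ boundary edges in $Q$. Thus $r\lambda\le2z+d(X)$, which gives $z>(r-2)\lambda/2$.

Call $A$ \emph{complete} if $z<\lambda/2$. Supersets of a complete set are complete. If $A$ is complete, then $r\le2$ and each component has at most $d(X)+z<3\lambda$ boundary edges, so it is light. If $A$ is not complete, then $r\ge2$, and averaging the bounds $z\ge\lambda/2$ and $z>(r-2)\lambda/2$ gives $z\ge(r-1)\lambda/4$.

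Let $g(A)=0$ if $A$ is complete, and $g(A)=r-1$ otherwise. Adding an edge never increases $g$. If $A$ is not complete, then adding any of the $z$ edges decreases $g$ by at least $1$. So Lemma~\ref{lem:drift} applies with $E'=E(X)$ and $\rho=\lambda/4$, and
\[
\Pr[A_{x_1}\cap E(X)\text{ is not complete}]\le\Ex[g(A_{x_1}\cap E(X))]\le b\,e^{-\lambda x_1/4}=1/2.
\]
Independently, $A_{x_1}$ avoids $\partial(X)$ with probability at least $e^{-2\lambda x_1}=(2b)^{-8}$.
\end{proof}

Suppose that the event of the claim happens in one of the $b^9$ runs. By the first part of Lemma~\ref{lem:cluster}, the components that form $X$ are classes of that run. By Lemma~\ref{lem:light}, $X$ then meets at most $s$ components of $Z$. The event happens in no run with probability at most $e^{-b/512}$.

Since $Q$ is connected, a vertex set is determined by its boundary up to complementation. So there are at most $2(\mu+1)^{2k}$ choices of $X$. As $\mu\le n^2$ and $k\le b^\eta$, we have $2(\mu+1)^{2k}e^{-b/512}\le1/2$, and a union bound completes the proof.
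\end{proof}

\subsection{Random Contraction}
Now we add a random sample which avoids $F^*$ with probability $1/b$. On a cycle, such a sample alone would reduce the number of components by a factor of about $\sqrt b$. Together with the free edges, it achieves a factor of almost $b$.

\begin{lemma}[Number of components]\label{lem:components}
Let $Q$ be a good instance with $\mu>b$ edges. Let $Z\subseteq E(Q)\setminus F^*$ satisfy~\eqref{eq:star}, and let $x_2=(\ln b)/\lambda$. Then $\Pr[A_{x_2}\cap F^*=\emptyset]=1/b$, and
\[
\Ex\big[\cc(Z\cup A_{x_2})\ \big|\ A_{x_2}\cap F^*=\emptyset\big]\le6\mu b^{2\eta-1}.
\]
\end{lemma}
\begin{proof}
The probability is $e^{-\lambda x_2}=1/b$. Under the conditioning, $A_{x_2}$ has the distribution that $A_{x_2}\cap E'$ has without it, where $E'=E(Q)\setminus F^*$.

Let $A\subseteq E'$ and let $C$ be a component of $Z\cup A$. Write $\|C\|$ for the number of components of $Z$ in $C$. We call $C$ \emph{exempt} if $\vol(C)>b$ or $C$ contains an endpoint of an edge of $F^*$. A component that is not exempt is \emph{small} if $\|C\|\le s$, and \emph{large} otherwise. All boundary edges of a non-exempt component lie in $E'$. A small component has $d(C)\ge\lambda$, and a large one has $d(C)\ge2\lambda$ by~\eqref{eq:star}. Define
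\[
\phi(C)=\begin{cases}0&\text{if $C$ is exempt,}\\ \min(\|C\|,2s)^{-a}&\text{otherwise,}\end{cases}
\qquad
\theta(C)=\begin{cases}1-\eta&\text{if $C$ is small,}\\ 1/2&\text{otherwise,}\end{cases}
\]
and let $\Phi(A)$ be the sum of $\phi(C)$ over the components of $Z\cup A$.

\begin{claim}
Merging two components $C,C'$ decreases $\Phi$ by at least $\theta(C)\phi(C)+\theta(C')\phi(C')$.
\end{claim}
\begin{proof}
If $C\cup C'$ is exempt, the decrease is $\phi(C)+\phi(C')$. Otherwise neither $C$ nor $C'$ is exempt, and we may assume $\|C\|\le\|C'\|$. If $C$ is small, then $\min(\|C\cup C'\|,2s)\ge2\|C\|$. So $\phi(C\cup C')\le2^{-a}\phi(C)=\eta\,\phi(C)$, and the decrease is at least $(1-\eta)\phi(C)+\phi(C')$. If $C$ is large, then so is $C'$. In that case $\phi(C\cup C')\le\min(\phi(C),\phi(C'))$, and the decrease is at least $(\phi(C)+\phi(C'))/2$.
\end{proof}

Summing the claim over the edges of $E'$ between different components gives
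\[
\sum_{e\in E'}\big(\Phi(A)-\Phi(A\cup\{e\})\big)\ \ge\ \sum_{C\text{ not exempt}}d(C)\,\theta(C)\,\phi(C)\ \ge\ (1-\eta)\lambda\,\Phi(A).
\]
Since $\Phi(\emptyset)\le|V(Q)|\le2\mu$, Lemma~\ref{lem:drift} yields $\Ex[\Phi(A_{x_2}\cap E')]\le2\mu b^{\eta-1}$. By~\eqref{eq:param}, each non-exempt component contributes at least $(2s)^{-a}\ge b^{-\eta}$ to $\Phi$. So the expected number of non-exempt components is at most $2\mu b^{2\eta-1}$. The number of exempt components is always at most $2\mu/b+2k\le4\mu b^{\eta-1}$.
\end{proof}

\subsection{Edge Thinning}
Contraction reduces the number of vertices, but the space is governed by the number of edges. Sparse certificates would bring the two back in line, but they are built from spanning forests, which we cannot afford. Instead, we contract the dense parts around random centers, as in the leader contraction of~\cite{asswz18}. A vertex with many neighbors is unlikely to choose one across $F^*$, an observation that also underlies~\cite{gnt20}.

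\algbox{Thinning Algorithm}
{An instance $Q$ with $\nu$ vertices.}
{An instance with at most $3kb^{2\eta}\nu$ edges, or FAIL.}
{\textbf{Thinning} (\textsc{Thin}$(Q)$)}
{\item Declare all vertices \emph{live}. Repeat $J=\lceil2/(\sigma\eta)\rceil$ times:
\begin{enumerate}
\item Make each live vertex a \emph{center} independently with probability $b^{-\eta}$.
\item Each live non-center with at least $b^{2\eta}$ different live neighbors chooses one of the centers among them uniformly at random, if there is any.
\item Merge each center with the vertices that chose it. The resulting vertices, one per center, are the new live vertices.
\end{enumerate}
\item Cap the graph. Output it if it has at most $3kb^{2\eta}\nu$ edges, and output FAIL otherwise.}

\begin{lemma}[Thinning]\label{lem:thin}
If $Q$ is good, then \textsc{Thin}$(Q)$ outputs a good instance with probability at least $0.999$.
\end{lemma}
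\begin{proof}
Consider an iteration that starts with a good instance. By symmetry among the live neighbors of a vertex $v$, the probability that $v$ chooses a given neighbor is at most $b^{-2\eta}$. So, except with probability $2kb^{-2\eta}$, no endpoint of an edge of $F^*$ chooses the other endpoint. Then every merged set lies on one side of $F^*$, and the instance stays good by Lemma~\ref{lem:instance}. Capping also keeps it good.

The expected number of live vertices at the end is $\nu b^{-\eta J}\le1/n$. A vertex with at least $b^{2\eta}$ live neighbors finds no center among them with probability at most $e^{-b^\eta}$. Suppose that this never happens and that no vertex is live at the end. Then each vertex $v$ of the final graph stopped being live in an iteration at the start of which it had fewer than $b^{2\eta}$ live neighbors, and it was not changed afterwards. Charge each adjacent pair of the final graph to the endpoint that stopped being live first, breaking ties arbitrarily. If $\{u,v\}$ is charged to $v$, then $u$ is a union of vertices that were live at the start of the last iteration of $v$, and one of them was a neighbor of $v$. So fewer than $b^{2\eta}$ pairs are charged to $v$. After capping, at most $3kb^{2\eta}\nu$ edges remain.

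The total failure probability is at most $2kJb^{-2\eta}+1/n+Jne^{-b^\eta}=O(b^{-\eta})$.
\end{proof}

\subsection{The Recursion}\label{sec:recursion}
One level of the recursion combines the preceding subroutines.

\algbox{Shrinking Algorithm}
{An instance $Q$ with $\mu$ edges, $b<\mu\le n^2$, and a guess $\ell$.}
{An instance, or FAIL.}
{\textbf{Shrinking} (\textsc{Shrink}$(Q,\ell)$)}
{\item $Z\gets\textsc{FreeEdges}(Q,\ell)$.
\item Sample a fresh $A_{x_2}$ with $x_2=(\ln b)/\ell$, and let $\cP\gets\textsc{Cluster}(Q,Z\cup A_{x_2})$.
\item If $|\cP|>21\mu b^{2\eta-1}$, output FAIL. Otherwise output \textsc{Thin}$(Q/\cP)$.}

\begin{lemma}[Shrinking]\label{lem:shrink}
Any instance output by \textsc{Shrink}$(Q,\ell)$ has at most $\mu b^{6\eta-1}$ edges. If $Q$ is good and $\ell=\lambda$, then the output is a good instance with probability at least $b^{-1-\eta}/16$.
\end{lemma}
\begin{proof}
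An output has at most $3kb^{2\eta}\cdot21\mu b^{2\eta-1}\le63\mu b^{5\eta-1}\le\mu b^{6\eta-1}$ edges.

Let $Q$ be good with side $S$, and let $\ell=\lambda$. In the following list, each probability is conditioned on the earlier events.
\begin{enumerate}
\item By Lemma~\ref{lem:free}, $Z$ avoids $F^*$ and satisfies~\eqref{eq:star} with probability at least $1/2$.
\item By Lemma~\ref{lem:components} and Markov's inequality, with probability at least $1/(2b)$ we have both $A_{x_2}\cap F^*=\emptyset$ and $\cc(Z\cup A_{x_2})\le12\mu b^{2\eta-1}$. Then $S$ is a union of components of $Z\cup A_{x_2}$.
\item By Lemma~\ref{lem:cluster}, with probability at least $b^{-\eta}/2$ the set $S$ is a union of classes of $\cP$ and $|\cP|\le21\mu b^{2\eta-1}$. Then $Q/\cP$ is good.
\item By Lemma~\ref{lem:thin}, the output is a good instance with probability at least $1/2$.
\end{enumerate}
The product of these bounds is $b^{-1-\eta}/16$.
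\end{proof}

\algbox{Small Cut Algorithm}
{The graph $G$, with its vertices named in DFS order, and the integer $k$.}
{A cut of $G$ with at most $k$ unit edges, or NONE.}
{\textbf{Finding a cut} (\textsc{SmallCut}$(G,k)$)}
{\item $Q_0\gets\textsc{Thin}(G)$. If this fails, output NONE.
\item For each $\ell\in\{1,\ldots,k\}$, put $Q_0$ on level $0$. For $i=0,1,\ldots$, process every instance $Q$ on level $i$:
\begin{enumerate}
\item If $Q$ has at most $b$ edges, compute a minimum cut of $Q$, if it has a cut. Report this cut if it has at most $k$ edges.
\item Otherwise, run \textsc{Shrink}$(Q,\ell)$ independently $\lfloor b^{1+2\eta}\rfloor$ times, and put the resulting instances on level $i+1$.
\end{enumerate}
\item Output a smallest reported cut, or NONE if there is none.}

\begin{lemma}[Small cut algorithm]\label{lem:smallcut}
\textsc{SmallCut}$(G,k)$ has the following properties.
\begin{enumerate}
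\item Fix $\ell$. If \textsc{Shrink} is called on level $i$, then $i<2/\sigma$, and the instances on level $i$ have at most $bn^{1+16\eta}$ edges in total.
\item The output is NONE or a cut of $G$ of weight at most $k$. If $\lambda\le k$, then it is a minimum cut with probability at least $0.995$.
\end{enumerate}
\end{lemma}
\begin{proof}
The instance $Q_0$ has at most $3kb^{2\eta}n\le bn\le n^2$ edges. By Lemma~\ref{lem:shrink}, level $i$ has at most $b^{(1+2\eta)i}$ instances, each with at most $bn\cdot b^{-(1-6\eta)i}$ edges. If one of them has more than $b$ edges, then $b^{(1-6\eta)i}<n$. Hence $b^i<n^2$ and $i<2/\sigma$. The total number of edges on the level is at most $bn\cdot b^{8\eta i}\le bn^{1+16\eta}$.

Every reported cut is a cut of $G$ by Definition~\ref{def:instance}. Suppose that $\lambda\le k$ and consider the guess $\ell=\lambda$. By Lemma~\ref{lem:thin}, $Q_0$ is good with probability at least $0.999$. A good instance with more than $b$ edges produces no good instance with probability at most
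\[
\big(1-b^{-1-\eta}/16\big)^{\lfloor b^{1+2\eta}\rfloor}\le e^{-b^\eta/32}.
\]
We follow one good instance through the $O(1)$ levels. With probability at least $0.995$, we reach a good instance with at most $b$ edges. Its minimum cut has $\lambda$ edges and is reported.
\end{proof}

\section{Minimum Cut in MPC}\label{sec:mpc}
We now account for rounds and space. The bounds for \textsc{SmallCut} and its subroutines hold for every guess $\ell$ and every outcome of the coins.

\subsection{Parallel Clustering}
\begin{lemma}[Clustering in MPC]\label{lem:mpccluster}
On an instance with $b<\mu\le n^2$ edges, \textsc{Cluster} can be implemented in $O(\log k)$ parallel time with $O(n^\delta)$ local memory and $O(\mu b^{10})$ total space.
\end{lemma}
\begin{proof}
Building $H$ and the blocks, marking, and labeling take $O(1)$ of the operations of Section~\ref{sec:basic}. The procedure \textsc{Explore} has $\log_2t=O(\log k)$ iterations, so it suffices to implement one iteration in $O(1)$ parallel time.

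For step 2(a), we sort the pairs $(u,v)$ with $u\in W(v)$ and count them by $u$. Next, we list the edges of $\Gamma$ and remove duplicates. Two rounds of lookups in the adjacency lists give the ball of radius $3$ around each block. The \emph{record} of a block consists of its vertices, their edges in $H$, and their leaders or witnesses, where each vertex mentioned is stored with the name of its block. A record has $O(bt)=O(b^2)$ words.

For each block, we copy the records of all blocks in its ball to one machine. By Lemma~\ref{lem:local}, these are $O(b^{11})=O(n^\delta)$ words, and they suffice to run the searches of all vertices of the block without further communication. There are $O(\mu/b)$ blocks, so the total space is $O(\mu b^{10})$.
\end{proof}

\subsection{MPC Implementation of the Minimum Cut Algorithm}

\head{Thinning.} Each of the $J=O(1)$ iterations consists of counting different neighbors, making a random choice per vertex, and renaming endpoints. So \textsc{Thin} takes $O(1)$ parallel time and linear space. In the call \textsc{Thin}$(G)$, we keep each input edge as one weighted tuple during the iterations. Prefix sums then determine how many of its unit copies survive capping, and we write them out only if the size test is passed. This call takes $O(m+bn)$ total space.

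\head{Shrinking.} The $b^9$ runs of \textsc{Cluster} in \textsc{FreeEdges} are executed side by side. We compute the volume and the boundary size of every class by aggregation. The at most $b$ edges incident to a light class $X$ go to one machine, which computes $\free(X)$.\footnote{The model does not charge for local computation, but polynomial time is enough. Contract $V(Q)\setminus X$ to one vertex. If the resulting graph has a cut with fewer than $\ell$ edges, then $\ell\ne\lambda$ and we may skip $X$. Otherwise the members of $\cY$ define cuts of size less than four times the minimum, and these can be listed in polynomial time~\cite{nni97}.} One more call of \textsc{Cluster} and one call of \textsc{Thin} follow. By Lemma~\ref{lem:mpccluster}, \textsc{Shrink} takes $O(\log k)$ parallel time and $O(\mu b^{19})$ total space.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We rename the vertices by sorting and run \textsc{SmallCut}$(G,k)$. All guesses and all calls on one level are executed side by side. An instance with at most $b$ edges is solved on one machine. By Lemma~\ref{lem:smallcut}, there are $O(1)$ levels, so the parallel time is $O(\log k)$. The space needed to process a level and store the next one is
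\[
k\cdot b^{1+2\eta}\cdot O(b^{19})\cdot bn^{1+16\eta}=O\big(b^{22}n^{1+16\eta}\big)=O\big(n^{1+22\sigma+16\eta}\big)=O(n^{1+\gamma}).
\]
The first call of \textsc{Thin} adds $O(m)$. Correctness is given by Lemma~\ref{lem:smallcut}.

The output of \textsc{SmallCut} is the edge set $F$ of a cut. A vertex is on the side of the root if and only if the DFS sequence crosses $F$ an even number of times before it first visits that vertex. So one prefix sum computes the sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:forest} with $\delta'=\delta/2$. Since $N=n+m\le n^2$, the local memory is $O(n^\delta)$. We take $\gamma'=0$ if $N\ge n^{1+\gamma/3}$, and $\gamma'=\gamma/3$ otherwise. In both cases $n^{1+\gamma/3}\le N^{1+\gamma'}=O(m+n^{1+\gamma})$, so $r=O(1)$. Thus in $O(\log D)$ parallel time we obtain the components and a spanning forest of depth $2^{O(\log D)}$. If $G$ is disconnected, we output one component. Otherwise, Theorem~\ref{thm:dfs} gives the DFS sequence in $O(\log D)$ parallel time.

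We then apply Theorem~\ref{thm:small} with $k=2,4,16,256,\ldots$, squaring $k$ each time. We stop when a cut is returned or $k$ exceeds $n^{2\epsilon}$. Every call with $k<\lambda$ returns NONE. The first $k\ge\lambda$ satisfies $k\le\max(2,\lambda^2)\le n^{2\epsilon}$, and this call returns a minimum cut with probability at least $0.99$. The times of the calls up to this one form a geometric series with sum $O(\log\lambda)$. The total failure probability is at most $0.02+0.01+0.01$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Run the algorithm above. If all calls return NONE, run $O(n^2\log n)$ independent trials of Karger's algorithm side by side and keep the best cut. A trial computes a minimum spanning tree for a suitable random order of the edges and removes its last edge, and it finds a fixed minimum cut with probability at least $\binom n2^{-1}$~\cite{k93,ks96}. This takes $O(\log n)$ parallel time, by simulating the PRAM algorithm of~\cite{as87} as in~\cite{gsz11}.

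If some value of $k$ in the schedule is at least $\lambda$, the previous proof applies. Otherwise $\lambda>n^\epsilon$, all calls return NONE, and the total time is $O(\log n)=O(\log\lambda)$.
\end{proof}

\section{Hardness of Minimum Cut in MPC}\label{sec:hard}
Our lower bound rests on the standard hardness assumption of the area (see, e.g.,~\cite{yv18,gku19,ns22}).

\begin{conjecture}[One cycle vs.\ two cycles]\label{con:cycles}
Let $\delta\in(0,1)$ be a constant. No MPC algorithm with $O(\nu^\delta)$ local memory and polynomial total space can tell a cycle on $\nu$ vertices from two disjoint cycles on $\nu/2$ vertices each, with probability $2/3$, in $o(\log\nu)$ parallel time.
\end{conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that an algorithm $\mathcal A$ computes $\lambda$ on one of the two classes in $o(\log L(n))$ parallel time. Consider a $\nu$-vertex input of Conjecture~\ref{con:cycles}. Let $\Omega$ be the set of its $2\nu$ directed edges. Let $\pi$ be the permutation of $\Omega$ that maps $(u,v)$ to $(v,w)$, where $w$ is the other neighbor of $v$. The input has two cycles if and only if $\pi^{\nu/2}$ is the identity. Put $c=(1-\delta)/4$ and $p=\lfloor\min(L(\nu),\nu^c)/10\rfloor$. Then $p\to\infty$ and $\log L(\nu)=O(\log p)$.

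\begin{claim}
The product of $2p$ permutations of $\Omega$ can be computed in $o(\log p)$ parallel time, with failure probability at most $1/\nu$, using $O(\nu^{\delta(1+2c)})$ local memory and polynomial total space.
\end{claim}
\begin{proof}
Let the permutations be $\pi_1,\ldots,\pi_{2p}$, in the order in which they are applied. Fix $i,j\in\Omega$. We show how to test whether the product maps $i$ to $j$.

Take the \emph{layer vertices} $\Omega\times\{0,\ldots,2p\}$ and an apex $z$. Join $(\omega,q-1)$ to $(\pi_q(\omega),q)$ for all $\omega$ and $1\le q\le2p$. This gives $2\nu$ disjoint paths with $2p+1$ vertices each. Join $z$ to every end of these paths except $(i,0)$ and $(j,2p)$. The resulting graph $B$ is disconnected if and only if the product maps $i$ to $j$. In that case, exactly one path is separated from $z$.

Replace each edge of $B$ by a clique on its two endpoints and $M-1$ new vertices. Such a clique is $M$-edge-connected, and its new vertices have degree $M$. So if $B$ is connected, the new graph has $\lambda=M$, and this remains true when we add edges between $z$ and layer vertices. We now specialize to the two classes.
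\begin{enumerate}
\item Take $M=2p+2$, and join $z$ to every layer vertex that is not yet adjacent to it. Every vertex is within distance $2$ of $z$, so $D\le4$. If $B$ is disconnected, the separated path together with its cliques has $2p+1$ boundary edges, so $\lambda<M$.
\item Take $M=2$, and add one edge between $z$ and $(i,0)$. Every vertex is within distance $2p+2$ of $z$, so $D\le4p+4$. If $B$ is disconnected, the added edge is a bridge, so $\lambda<M$.
\end{enumerate}
In both cases the graph is simple, it can be built in $O(1)$ parallel time, and its number $n$ of vertices satisfies $\nu\le n=O(\nu p^2)=O(\nu^{1+2c})$. Since $L(n)\ge L(\nu)\ge10p$, it belongs to the corresponding class. Moreover, $\lambda<M$ if and only if the product maps $i$ to $j$.

For large $\nu$ we have $n\le\nu^2$, so $\log L(n)=O(\log L(\nu))=O(\log p)$. Thus $\mathcal A$ decides the test in $o(\log p)$ parallel time. We run all $4\nu^2$ tests side by side, taking the majority of $O(\log\nu)$ independent runs for each.
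\end{proof}

Write $\nu/2$ in base $p$. Start with $\rho$ equal to the identity, and for each digit $y$, from the most significant one, replace $\rho$ by $\rho^p\pi^y$. After padding with identities, each update is a product of $2p$ permutations. At the end $\rho=\pi^{\nu/2}$. There are $O(\log\nu/\log p)$ digits, so the total parallel time is $o(\log\nu)$ and the failure probability is $o(1)$. Since $\delta(1+2c)<1$, this contradicts Conjecture~\ref{con:cycles}.
\end{proof}

\end{document}
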